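# Sharp threshold for global stability of band solitons in a synthetic frequency dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resonant electro-optic modulation couples the modes of a Kerr ring into a synthetic lattice. Simulations have shown that strong modulation can replace chaos by a stationary state called the band soliton. We prove this stabilization and determine its threshold at large coupling $J$ and fixed anomalous dispersion $d_2$. For single-tone modulation the critical pump power is $C\sqrt{J/d_2}/\ln J$, with an explicit constant $C$ that depends on the position in the band. Below it, the band soliton attracts every solution exponentially. Above it, there are detunings with at least three stationary states. The proof reduces the long-time dynamics to an unmodulated Lugiato–Lefever equation whose dispersion has the opposite sign to that of the resonator. We also treat general waveforms and show that the chimera-like states of dual-tone modulation disappear at strong coupling.

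## I. Introduction

A ring resonator modulated at its free spectral range acts as a lattice whose sites are the optical modes. The band structure of this synthetic lattice can be read from the cavity response [1]. Dispersion and the Kerr effect add the dynamics of the Lugiato–Lefever equation (LLE) [2], including modulation instability (MI) and chaos.

Tusnin, Tikan and Kippenberg [3] derived a mean-field equation for this system. They found numerically that, at a given pump power, strong coupling turns chaotic MI inside the band into a coherent *band soliton*. Their explanation, based on the speed of synthetic Bloch waves, was qualitative. Englebert et al. [4] later probed the nonlinear band in a fiber cavity. Sun et al. [5] studied stabilization by a parabolic potential through numerical bifurcation analysis and mode decomposition. The closest rigorous work concerns weak inhomogeneities and initial data near a known stable wave [6]. To our knowledge, there has been neither a stability proof nor a threshold law for band solitons.

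The present paper provides both, for arbitrary initial data, in the limit of strong coupling. It also identifies the mechanism. The linear modes of the modulated ring are the levels of a quantum pendulum, whose spacing shrinks with energy. Four-wave mixing between them therefore experiences *normal* dispersion.

Several ingredients have precedents. Driving near a turning point was studied in plasma physics [7], and negative effective mass in an angle variable is known from driven quantum systems [8]. Resonant equations for a harmonic trap were derived in Ref. [9]. We adapt Bourgain's $L^4$ method [10], modified energies [11], and Molinet's treatment of weak limits and smoothing, which uses Ball's energy argument [12].

## II. Theory

We use the model of Ref. [3] with a smooth $2\pi$-periodic waveform $V$:

$$\partial_t\Psi=-(1+i\zeta_0)\Psi+id_2\partial_\varphi^2\Psi+i|\Psi|^2\Psi+iJV(\varphi)\Psi+f.\tag{1}$$

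Here $\zeta_0$ is the detuning, $f>0$ is the pump amplitude, and $d_2>0$ is fixed. Initial data belong to the Sobolev space $H^2$, in which Eq. (1) is globally well posed.

The position in the band is $z=\zeta_0/J$. Suppose that $V=z$ at exactly two points $\varphi_\pm$, with $V>z$ between them and $b_\pm=|V'(\varphi_\pm)|>0$. Define

$$\mathcal T(z)=\int_{\varphi_-}^{\varphi_+}\frac{d\varphi}{\sqrt{V-z}},\qquad D(z)=2\pi^2d_2\frac{\mathcal T'(z)}{\mathcal T(z)^3}.\tag{2}$$

We call such a $z$ *admissible* if $D(z)\ne0$. For $V=\cos\varphi$ we have $\mathcal T=2\sqrt2\,\mathsf K$, where $\mathsf K$ is the complete elliptic integral of the first kind with modulus $\sqrt{(1-z)/2}$. In that case every $z\in(-1,1)$ is admissible and $D<0$.

Put $x=\varphi/\sqrt{d_2}$, $U=\zeta_0-JV$ and $H=-\partial_x^2+U$. Equation (1) becomes

$$\Psi_t+(1+iH)\Psi=i|\Psi|^2\Psi+f.$$

Let $e_k$ be the real eigenfunctions of $H$, normalized in $L^2(dx)$. We order the eigenvalues $E_k$ increasingly, with $E_0$ closest to zero, and set

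$$\alpha=E_0,\qquad \omega=\frac{E_1-E_{-1}}2,\qquad g=\int e_0^4\,dx,\qquad F=f\sqrt g\int e_0\,dx.$$

The critical power will be

$$f_c^2=\frac{8}{3\sqrt3\,\pi}\,\frac{\mathcal T^3}{(b_-^{-1}+b_+^{-1})(b_-^{-1/2}+b_+^{-1/2})^2}\,\frac{\sqrt{J/d_2}}{\ln J}.\tag{3}$$

For a single tone this is

$$f_c^2=\frac{16\sqrt6}{9\pi}\,(1-z^2)\,\mathsf K^3\,\frac{\sqrt{J/d_2}}{\ln J}.\tag{4}$$

Write $P=f^2/f_c^2$. Appendix A shows that, as $J\to\infty$,

$$F^2\le\Big(\frac{8}{3\sqrt3}+o(1)\Big)P,\tag{5}$$

with asymptotic equality for every second mode. Throughout, $z$ lies in a fixed compact set $Z$ of admissible values, and $P\le P_0$ for a fixed $P_0$.

## III. Dynamics at strong coupling

### A. Reversal of dispersion inside the band

**Theorem 1.** *Take a sequence of parameters with $J\to\infty$ along which $z$, $\alpha$ and $F$ converge, and any solution of Eq. (1) for each member. If the times $t_J$ grow fast enough, then along a subsequence*

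$$\sum_k\Big|\sqrt g\,e^{ik\omega t}\langle e_k,\Psi(t_J+t)\rangle-A_k(t)\Big|^2\to0\qquad\text{for every }t\in\mathbb R.$$

*The field $A=\sum_kA_ke^{ik\theta}$ is bounded in $H^1$ uniformly in $t\in\mathbb R$. With the limiting parameters, it solves*

$$\partial_tA=-(1+i\alpha)A+iD\,\partial_\theta^2A+i|A|^2A+F.\tag{6}$$

The proof is in Appendices C and D. Equation (6) is an LLE without a potential, and $\theta$ plays the role of the angle variable of the pendulum. Its nonlinearity is local because neighboring modes interact mostly near the turning points, where they have the same shape. These regions also produce the logarithm in Eq. (3).

### B. Band soliton

We identify the band soliton with the stationary state that corresponds to a constant solution of Eq. (6). Appendix B constructs it in the form

$$\Psi_*=g^{-1/2}A_*e_0+r,\qquad \big[1+i(\alpha-|A_*|^2)\big]A_*=F+o(1),\tag{7}$$

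with $\|r\|_{L^2}=O(J^{-1/3})$. We call it *globally stable* if all solutions satisfy

$$\|\Psi(t)-\Psi_*\|_{L^2}\le C'e^{-ct}.$$

Here $c>0$ is independent of $J$, while $C'$ may depend on the parameters and on an $H^2$ bound for the initial data. Global stability excludes all other stationary states, breathers and chaotic attractors.

**Theorem 2.** *There are positive constants $J_0,p_1,\alpha_1$, depending only on $V,d_2,Z,P_0$, such that for $J\ge J_0$ the band soliton is globally stable in each of the following cases:*

- *(a) $D(z)<0$ and $P_0<1$;*
- *(b) $P\le p_1$;*
- *(c) $|\alpha|\ge\alpha_1$.*

*Conversely, fix an admissible $z$ and $P>1$, and let $f^2=Pf_c^2$. For every large $J$ there is a detuning $\zeta_0=zJ+O(\sqrt J)$ at which Eq. (1) has at least three stationary states.*

The converse is proved in Appendix B, and stability in Appendix E.

For single-tone modulation, Eq. (4) is therefore the exact asymptotic threshold for global stability at all detunings near $zJ$. Inverting it for a strong pump gives a required coupling proportional to $d_2f^4\ln^2f$. By (c), at powers of this order stability can fail only within a bounded number of linewidths of a linear resonance.

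The states covered by Theorem 2 need not be small. Near a resonance, at fixed $P$, their peak intensity is of order $J^{1/6}/\ln J$. This grows without bound, whereas the usual MI threshold is $|\Psi|^2=1$.

### C. Chimera-like states

The dual-tone waveform of Ref. [3] is $V=\cos\varphi-0.45\sin2\varphi$. Its derivative $1.8\sin^2\varphi-\sin\varphi-0.9$ has exactly two zeros, so every interior level has two simple turning points. The function $\mathcal T$ is analytic and diverges at the lower band edge. All $z$ in the open band are therefore admissible, except possibly isolated values.

At fixed $f$ we have $P\to0$ as $J\to\infty$. Theorem 2(b) then excludes persistent chimera-like states at large $J$, on any compact set of admissible $z$.

## IV. Conclusion

We have proved that strong modulation makes the band soliton a global attractor, and have found the threshold together with its leading constant. For a single tone, the stabilization comes from a reversal of the effective dispersion.

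The results are asymptotic, and the compactness argument gives no numerical value of $J_0$. They require a level spacing $\omega\asymp\sqrt{d_2J}$ much larger than the linewidth. The values $J=9$, $d_2=0.01$ simulated in Ref. [3] have overlapping levels, and the threshold in that regime remains open.

## Appendix A: Linear modes

Put $N=\sqrt J$ and $\varepsilon=1/\ln N$, so that $f^2\lesssim N\varepsilon$. We take $N$ large, and constants are independent of it. The norms $\|\cdot\|_p$ are spatial, with $\|\cdot\|=\|\cdot\|_2$. The norms $\|\cdot\|_{L^p(S)}$ are taken over space and a time interval $S$. With $\|u\|_N^2=\|u\|^2+N^{-2}\|u_x\|^2$,

$$\|u\|_\infty^2\lesssim N\|u\|\,\|u\|_N.\tag{A1}$$

Fix $C_0$ so that $\mathcal H=H+C_0N^2$ satisfies $\langle u,\mathcal Hu\rangle\asymp N^2\|u\|_N^2$. Spectral projections of $H$ are then uniformly bounded in $\|\cdot\|_N$.

Choose $\kappa>0$ small. In the *window* $|k|\le\kappa N$, the levels $z_k=z-E_k/N^2$ stay in a compact admissible set, and $D(z_k)$ has one sign. Put $\ell=\mathcal T/\sqrt{d_2}$ and $s_\pm=\sqrt{d_2}\,b_\pm$, evaluated at $z_k$. We use two standard semiclassical results, both uniform in the window.

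The first is the Bohr–Sommerfeld rule [13]. With a smooth function $S_2$ and consecutive integers $n_k$,

$$\int_{V>z_k}\sqrt{V-z_k}\,dx+N^{-2}S_2(z_k)=\frac{\pi(n_k+1/2)}N+O(N^{-3}).$$

Inverting this relation and taking differences gives

$$E_{k+1}-E_k=\frac{2\pi N}\ell+O(1),\qquad E_{k+1}-2E_k+E_{k-1}=2D(z_k)+O(N^{-1}).\tag{A2}$$

Hence $|E_k|\gtrsim N\min(|k|,N)$ for all $k$. For fixed $k$ we have $E_k-k\omega=\alpha+Dk^2+o(1)$.

The second is the uniform Airy approximation [14] about either turning point $x_\pm$:

$$e_k\simeq\pm\sqrt{\frac{2\pi}{\ell}}\,N^{1/6}\Big(\frac{\xi}{V-z_k}\Big)^{1/4}\mathrm{Ai}(-N^{2/3}\xi),\qquad \frac23|\xi|^{3/2}=\Big|\int_{x_\pm}^x\sqrt{|V-z_k|}\,dx\Big|.$$

Here $\xi$ has the sign of $V-z_k$. The error is $o(1)$ relative to the Airy envelope, and the same holds for the derivative. We choose the sign $+$ at $x_-$, which gives $(-1)^{n_k}$ at $x_+$. If $\varrho$ is the distance to the nearest turning point, then

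$$|e_k|\lesssim(\varrho+N^{-2/3})^{-1/4},\qquad |e_k'|\lesssim N(\varrho+N^{-2/3})^{1/4},\tag{A3}$$

with an additional factor $e^{-cN\varrho^{3/2}}$ where $V<z_k$. In particular, $\|e_k\|_4^4\lesssim1/\varepsilon$.

Up to $O(\ln\ln N)$, the integral $g$ comes from $N^{-2/3}/\varepsilon<\varrho<\varepsilon$ on the side $V>z_0$. There $e_0$ is an oscillating cosine of amplitude $\sqrt{2/\ell}\,(s_\pm\varrho)^{-1/4}$. The mean of $\cos^4$ is $3/8$, so

$$g=(1+o(1))\,\ell^{-2}(s_-^{-1}+s_+^{-1})\ln N.\tag{A4}$$

In the same region, the phases of $e_k$ and $e_0$ differ by $O(|k|\sqrt\varrho)$ for fixed $k$. The coefficients $\Gamma_{abcd}=g^{-1}\int e_ae_be_ce_d$ are bounded in the window, and therefore

$$\Gamma_{abcd}\to1\quad\text{for fixed indices with even sum.}\tag{A5}$$

Next write $e_k=e_k''/(U-E_k)$ and integrate by parts. By (A3), the region $\varrho>RN^{-2/3}$ contributes $O(N^{-1/2}R^{-3/4})$ to $\int e_k$. Letting $N\to\infty$ and then $R\to\infty$, and using $\int\mathrm{Ai}=1$, we obtain

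$$\int e_k\,dx=\sqrt{\frac{2\pi}{N\ell}}\Big(s_-^{-1/2}+(-1)^{n_k}s_+^{-1/2}+o(1)\Big).\tag{A6}$$

Equations (A4) and (A6) prove (5), with equality for even $n_0$.

Finally, let $\Pi_K$ project on $|k|\le K$, and put $\gamma_K=(1+iH)^{-1}(1-\Pi_K)f$. Use (A6) inside the window and Parseval's identity outside it. For $0\le K\le\kappa N$ this gives

$$\|\Pi_Kf\|_N^2\lesssim\varepsilon(K+1),\qquad \|\gamma_K\|_N^2\lesssim\frac{\varepsilon}{N^2(K+1)}.\tag{A7}$$

## Appendix B: Stationary states

Write $\Psi_*=g^{-1/2}A_*e_0+r$, with $r\perp e_0$ and $|A_*|\le|F|+1$. The orthogonal part of the stationary equation is

$$r=\gamma_0+i(1+iH)^{-1}(1-\Pi_0)|\Psi_*|^2\Psi_*.$$

The operator $(1+iH)^{-1}(1-\Pi_0)$ has norm $O(1/N)$ from $\|\cdot\|$ to $\|\cdot\|_N$. On the ball $\|r\|_N\le N^{-1/2}$, Eqs. (A1) and (A3) give $\|\Psi_*\|_\infty^2\lesssim N^{1/3}$. The map is therefore a contraction. Its fixed point is continuous in $A_*$ and obeys $\|r\|_N\lesssim N^{-2/3}$.

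The remaining equation is

$$\big[1+i(\alpha-|A_*|^2)\big]A_*=F+R(A_*),$$

with $R$ continuous and $O(N^{-1/4})$. Dividing by the bracket gives a continuous self-map of the disc $|A_*|\le|F|+1$. Brouwer's theorem provides a solution, which proves (7).

The stationary equation gives $\|Hr\|\le\|H\Psi_*\|\lesssim N^{1/2}$. Thus $\|r_{xx}\|\lesssim N^{4/3}$ and $\|r_x\|_\infty\lesssim N^{5/6}$. Consequently

$$\|r\|_\infty\lesssim N^{-1/6},\quad\|\Psi_*\|_N\lesssim\varepsilon^{1/2},\quad\|\Psi_*\|_4\lesssim\varepsilon^{1/4},\quad\|\partial_x\Psi_*\|_4\lesssim N\varepsilon^{1/2}.\tag{B1}$$

For the converse in Theorem 2, let $F_\infty^2=8P/(3\sqrt3)$ with $P>1$. This exceeds the classical bistability threshold, so $I[1+(\alpha-I)^2]=F_\infty^2$ has three simple roots for some $\alpha$. The derivative of this cubic is the Jacobian of $A\mapsto[1+i(\alpha-|A|^2)]A$. Each of the three solutions therefore has nonzero local degree.

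Shift $\zeta_0$ by $O(N)$ so that a mode with even $n_k$ has eigenvalue $\alpha$. Then $F\to F_\infty$, and all three solutions persist under the small perturbation $F-F_\infty+R$. ∎

## Appendix C: Bounds at late times

Fix a bounded set of initial data in $H^2$. Upper limits in time include a supremum over this set. *Late* means beyond a time that depends on the set and on the parameters.

### 1. Intracavity power

We first prove that, at late times,

$$\|\Psi\|_N^2\lesssim\varepsilon,\qquad\|\Psi\|_\infty^2\lesssim N\varepsilon.\tag{C1}$$

The balance for $\|\Psi\|^2$ gives the preliminary bound $\|\Psi\|^2\lesssim N\varepsilon$. By (A1), $\|\Psi\|_4^4\lesssim\varepsilon N^2\|\Psi\|_N^2$. Set $u=\Psi-\gamma_K$ and $\mathcal E=\langle u,\mathcal Hu\rangle-\frac12\|\Psi\|_4^4$. Differentiation gives

$$\tfrac12\mathcal E'=-\langle u,\mathcal Hu\rangle+\mathrm{Re}\langle\mathcal Hu,\Pi_Kf\rangle+\mathrm{Re}\langle|\Psi|^2\Psi,u-\Pi_Kf\rangle-C_0N^2\,\mathrm{Re}\langle\gamma_K,i|\Psi|^2\Psi\rangle.$$

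Take first $K=\infty$, so that $\gamma_K=0$. Then $\mathcal E\asymp N^2\|\Psi\|_N^2$ and $\mathcal E'\le-\mathcal E+CN^2f^2$. Hence $m=\limsup\|\Psi\|_N$ satisfies $m^2\lesssim N\varepsilon$.

Now take $K=\lceil m^2\rceil$. By (A1) and (A7),

$$\mathcal E'\le-\mathcal E+CN^2\Big[\varepsilon K+\varepsilon m\big(m+\sqrt{\varepsilon K}\big)+\sqrt{\varepsilon/K}\,m^3\Big].$$

The bracket is $O(\varepsilon+\sqrt\varepsilon\,m^2)$. Thus $m^2\lesssim\varepsilon+\sqrt\varepsilon\,m^2$, which proves (C1).

### 2. Space-time estimates

Let $K\le\kappa N$ and $1/K\le T\le1$. We claim that, for every real $\tau$,

$$\#\{(k,l):\ |k|,|l|\le K,\ |E_k+E_l-\tau|\le1/T\}\lesssim T^{-1/2}+K^2/N.$$

Put $s=k+l$. If $|k-l|\le R$, then (A2) gives $E_k+E_l=E_{\lfloor s/2\rfloor}+E_{\lceil s/2\rceil}+O(R^2)$. For $R\ge\sqrt N$, only $O(R^2/N)$ values of $s$ can therefore occur.

At fixed $s$, the sequence $E_k+E_{s-k}$ is symmetric about $s/2$, and its second differences have fixed sign and size $\asymp1$. It gives $O(T^{-1/2})$ solutions in total, and $O(1+1/(TR))$ solutions with $R/2<|k-l|\le R$. Use the first bound for $|k-l|\le\sqrt N$, and sum the second over dyadic $R\lesssim K$. The result is $O(T^{-1/2}+K^2/N+K/(NT))$, which proves the claim.

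Integrate $|\sum_{|k|\le K}a_ke^{-iE_kt}|^4$ against a nonnegative majorant of $1_{[0,T]}$ whose Fourier transform is $O(T)$ and supported in $[-1/T,1/T]$. By the claim, the integral is at most $C\eta(\sum|a_k|^2)^2$, where

$$\eta=T^{1/2}+TK^2/N.$$

Apply this at each $x$, and then use Minkowski's inequality and (A3). On an interval $S$ of length $T$,

$$\varepsilon^{1/4}\|e^{-itH}\Pi_Ku\|_{L^4(S)}+N^{-1}\|\partial_xe^{-itH}\Pi_Ku\|_{L^4(S)}\lesssim\eta^{1/4}\|u\|.\tag{C2}$$

The Christ–Kiselev lemma [15] states that an integral operator bounded from $L^p$ to $L^q$, with $p<q$, stays bounded when its kernel is restricted to earlier times. By this lemma and duality, (C2) also holds for the Duhamel integral of a source $\Pi_KG$, with $\|u\|$ replaced by $(\eta/\varepsilon)^{1/4}\|G\|_{L^{4/3}(S)}$. The latter quantity also bounds the $L^2$ norm of that integral at each time.

**Lemma 1.** *Let $\delta^2\le\kappa$ and $(\delta^2N)^{-1}\le T=|S|\le\delta^4$. Suppose that $u_t+(1+iH)u=G$, and let $\Pi$ be any spectral projection of $H$. If $\|\Pi u\|\le m$ and $\|Hu\|\le N^{3/2}y$ on $S$, then*

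$$\varepsilon^{1/4}\|\Pi u\|_{L^4(S)}\le Cm+C_\delta(T^{1/2}my)^{1/2}+C\delta\,\varepsilon^{-1/4}\|G\|_{L^{4/3}(S)},$$

*with $C$ independent of $\delta$. If also $\|\Pi u\|_N\le m$, the same bound holds for $N^{-1}\|\partial_x\Pi u\|_{L^4(S)}$.*

*Proof.* Put $K_j=2^j\delta\sqrt{N/T}$ for those $j\ge0$ with $K_j\le\delta^2N$. Split $\Pi u$ into a piece $u_0$ with $|k|\le K_0$, pieces $u_j$ with $K_{j-1}<|k|\le K_j$, and a remainder $v$.

For $u_j$, divide $S$ into $L_j=\lfloor\min(8^j,TK_j)\rfloor$ equal intervals. Their constants $\eta_j$ satisfy

$$L_j\eta_j\le2\delta^24^j,\qquad \eta_j\lesssim\delta^22^{-j}+K_j/N.$$

In particular $\sum_j\eta_j^{1/2}\lesssim\delta$. Apply (C2) on each interval, absorbing the damping by a factor $e^t$, and sum fourth powers:

$$\varepsilon^{1/4}\|u_j\|_{L^4(S)}\lesssim(2^j\delta)^{1/2}\sup_S\|u_j\|+\eta_j^{1/2}\varepsilon^{-1/4}\|G\|_{L^{4/3}(S)}.$$

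For $j\ge1$ we have $\|u_j\|\lesssim\min\{m,\,T^{1/2}y/(2^j\delta)\}$. Summing the two geometric series gives the stated bound for $\sum_j u_j$. Derivatives are treated in the same way.

The remainder has $|E_k|\gtrsim\delta^2N^2$, so $\|\partial_x^av\|\le C_\delta N^{a-1/2}y$ for $a=0,1,2$. Hence $\|v\|_4^4\lesssim\|v\|^3\|v\|_{H^1}\le C_\delta m^2y^2$. Under the additional hypothesis, $\|v_x\|_4^4\le C_\delta N^4m^2y^2$ likewise. ∎

### 3. Concentration near the pumped level

Let $\rho=|\Psi|^2$, $j=\mathrm{Im}(\bar\Psi\Psi_x)$ and $h=\mathrm{Re}(\bar\Psi H\Psi)$. A dot denotes differentiation along the linear flow $\dot\Psi=-iH\Psi$. Then

$$\dot\rho=-2j_x,\qquad \dot j=-\big(2h+\tfrac12\rho_{xx}-2U\rho\big)_x-U'\rho.$$

Multiply the second relation by $2j$ and integrate:

$$-2\int\dot\rho h=\Big(\int j^2-\tfrac14\rho_x^2-U\rho^2\Big)^{\displaystyle\cdot}+2\int U'\rho j.$$

It follows that

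$$2\,\mathrm{Re}\langle H\Psi,iH(\rho\Psi)\rangle=2\int\rho\dot h=\dot Q+2\int U'\rho j,\qquad Q=\int\big(3j^2+\tfrac54\rho_x^2+U\rho^2\big).$$

Along the Kerr flow $\Psi_t=i\rho\Psi$ we have $\rho_t=0$ and $j_t=\rho\rho_x$. The derivative of $Q$ along that flow is thus $\frac12(\int\rho^3)^{\displaystyle\cdot}$.

Now define a modification of the $H^2$ invariant of the cubic Schrödinger equation:

$$\mathcal K=\|v\|^2-Q+\tfrac12\int\rho^3,\qquad v=H\Psi+if.$$

Since $v_t=-(v-if)-iHv+iH(\rho\Psi)$, the identities above give

$$\mathcal K'=-2\,\mathrm{Re}\langle v,v-if\rangle+2f\,\mathrm{Re}\int U\rho\Psi+2\int U'\rho j+\mathcal R.$$

Here $\mathcal R$ is the derivative of $-Q+\frac12\int\rho^3$ in the direction $f-\Psi$. The integrated identity extends from smooth solutions to $H^2$ solutions by continuity of the flow.

By (C1) and $f^2\lesssim N\varepsilon$, the quantities $Q$, $\int\rho^3$, $\mathcal R$ and $f\int U\rho\Psi$ are all $O(N^3\varepsilon^2)$. Therefore

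$$\mathcal K'\le-\mathcal K+CN^3\varepsilon^2+CN^2\int\rho|j|.\tag{C3}$$

Put $w=\Psi-\Psi_*$ and $y^2=\varepsilon^2+2\limsup N^{-3}\|Hw\|^2$. By (C1), $\int\rho|j|\lesssim N^2\varepsilon^2$, so (C3) first yields $y^2\lesssim N\varepsilon^2$.

Apply Lemma 1 to $w$ with $T=c_\delta\min(1,\varepsilon/y^2)$, where $c_\delta$ is small. This is allowed because $NT\to\infty$. By (B1) and Hölder's inequality, $X=\varepsilon^{1/4}\|w\|_{L^4(S)}$ obeys

$$X\le C\sqrt\varepsilon+C\delta(1+X^2/\varepsilon)X.$$

The same inequality holds for shorter intervals, down to length $(\delta^2N)^{-1}$. At that length (C1) gives $X=o(\sqrt\varepsilon)$. For a small fixed $\delta$, continuity in the length proves $X\lesssim\sqrt\varepsilon$, and the last term can be absorbed.

Lemma 1 and (B1) now give $\|\Psi\|_{L^4(S)}\lesssim\varepsilon^{1/4}$ and $\|\Psi_x\|_{L^4(S)}\lesssim N\varepsilon^{1/2}$. Thus $\int_S\int\rho|j|\lesssim N\varepsilon^{5/4}$. Returning to (C3),

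$$y^2\lesssim\varepsilon^{5/4}/T\lesssim\varepsilon^{5/4}+\varepsilon^{1/4}y^2.$$

Hence $y\lesssim\varepsilon^{5/8}$, and $T$ is of order one. On every late unit interval $S$, with $m\ge\sup_S\|w\|$, we conclude that

$$\|\Psi\|_{L^4(S)}\lesssim\varepsilon^{1/4},\qquad \|w\|_{L^4(S)}^2\lesssim m\,(\varepsilon^{-1/2}m+\varepsilon^{1/8}).\tag{C4}$$

Finally, fix a small $c_*>0$ and put $K_*=c_*\sqrt N$, $\Pi^\flat=\Pi_{K_*}$ and $\Pi^\sharp=1-\Pi^\flat$. Then $\|\Pi^\sharp w\|\lesssim y$. Apply Lemma 1 to $\Pi^\sharp w$ on intervals of length $\delta^4$ and sum fourth powers. This gives $\varepsilon^{1/4}\|\Pi^\sharp w\|_{L^4(S)}\le(C\delta+o(1))\sqrt\varepsilon$. Since $\delta$ is arbitrary and $\|\Pi^\sharp\Psi_*\|_N\lesssim N^{-2/3}$,

$$\|\Pi^\sharp\Psi\|=o(\varepsilon^{1/2}),\qquad\|\Pi^\sharp\Psi\|_{L^4(S)}=o(\varepsilon^{1/4}).\tag{C5}$$

## Appendix D: Derivation of the effective equation

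In this appendix $z$, $\alpha$ and $F$ converge. The time origin is $t_J$, chosen so that its distance beyond the transient of Appendix C tends to infinity. The $\theta$-circle has measure one.

### 1. Averaging

Call a sequence $v=\Pi^\flat v$ *tame* if it satisfies $v_t+iHv=\Pi^\flat(G_1+G_2)$ with

$$\|v\|+\|G_2\|\lesssim1,\qquad\|G_1\|_{L^{4/3}(S)}\lesssim\varepsilon^{1/4}$$

on unit intervals. Write $|||v|||=\sup_S\|v\|+\varepsilon^{1/4}\|v\|_{L^4(S)}$.

By (C2), $|||\Pi_Kv|||\lesssim1$ uniformly in $K$. Divide $S$ into intervals of a fixed small length $T$, and on each one replace $v$ by the free wave with the same initial value. Again by (C2), the error in $|||\cdot|||$ is $O(T^{1/8})$. The same is true for every $\Pi_Kv$.

Each amplitude $e^{ik\omega t}\langle e_k,v\rangle$ has derivative bounded in $L^{4/3}_{\rm loc}$. Along a subsequence, all amplitudes converge locally uniformly to the Fourier coefficients of a field $v^\infty(\theta,t)$. For fixed $K$, Eq. (A5) and $\omega\to\infty$ show that $g^{-1}\|\Pi_Kv\|_{L^4(S)}^4$ tends to the fourth power of the $L^4$ norm of the $K$th Fourier sum of $v^\infty$. Hence $\|v^\infty\|_{L^4(S)}\lesssim1$.

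**Lemma 2.** *For tame $v_1,v_2,v_3$ and fixed $k$, expand $g^{-1}e^{ik\omega t}\langle e_k,v_1\bar v_2v_3\rangle$ in modes $(k_1,k_2,k_3)$. Omit the diagonal triples $(k,l,l)$ and $(l,l,k)$. The remaining sum converges, as a distribution in $t$, to the $k$th Fourier coefficient of $v_1^\infty\bar v_2^\infty v_3^\infty$ with the same triples omitted.*

*Proof.* After integration against a test function, the sum is bounded by $C\prod_i|||v_i|||$. This follows from Hölder's inequality for the full sum and from the boundedness of $\Gamma$ for the diagonal part. We may thus substitute piecewise free waves, at a cost $O(T^{1/8})$.

Put $\Omega=E_{k_1}-E_{k_2}+E_{k_3}-E_k$ and $n=k_1-k_2+k_3-k$. For small $c_*$, Eq. (A2) gives

$$|\Omega|\gtrsim N|n|\quad(n\ne0),\qquad |\Omega|\asymp|(k_1-k)(k_3-k)|\quad(n=0).$$

Integration by parts on each subinterval gains a factor $1/|\Omega|$. Over nondiagonal triples with $\max_i|k_i|>K\gg|k|$, we have $\sum\Omega^{-2}\lesssim N^{-1}+K^{-1}$. By Cauchy–Schwarz, replacing each $v_i$ by $\Pi_Kv_i$ costs at most

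$$CT^{1/8}+CT^{-1}(N^{-1/2}+K^{-1/2}).$$

In the remaining finite sum, terms with $n\ne0$ average to zero, and the others converge by (A5). Fourier partial sums converge in $L^4$. Let $N\to\infty$, then $K\to\infty$, and then $T\to0$. ∎

### 2. Passage to the limit

By (C1) and (C4), $v=\sqrt g\,\Pi^\flat(\Psi-\gamma_0)$ is tame. Denote its limit by $A$. Equations (A7) and (C5) give $|||\sqrt g\,\Psi-v|||\to0$.

The diagonal terms in the equation for the $k$th amplitude equal that amplitude times the bounded real function

$$2\sum_l\Gamma_{kkll}|\langle e_l,v\rangle|^2-\Gamma_{kkkk}|\langle e_k,v\rangle|^2.$$

Take weak-* limits of these functions. Lemma 2 then gives

$$A_k'=-(1+i\alpha+iDk^2)A_k+i(|A|^2A)_k+i\beta_k(t)A_k+F\delta_{k0},$$

where $\beta_k$ is the weak-* limit minus $2\|A\|^2-|A_k|^2$. Since $\beta_k$ is real and $A\in L^4_{\rm loc}$, summation over $k$ yields

$$(\|A\|^2)'=-2\|A\|^2+2F\,\mathrm{Re}A_0.$$

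Before the limit, $g\|\Psi-\gamma_0\|^2$ obeys the same balance. Its error is at most $Cg\|\gamma_0\|_\infty\|\Psi\|_\infty\|\Psi\|^2=O(\varepsilon)$.

Both quantities are bounded, so integration from the distant past shows that $g\|\Psi(t)\|^2\to\|A(t)\|^2$. The amplitudes therefore converge in $\ell^2$. By (A5) all $\beta_k$ vanish, and $A$ solves Eq. (6).

### 3. Regularity

The orbit of $A$ is precompact in $L^2$. Indeed, any sequence of its values can be approximated, up to rotations of $\theta$, by amplitudes at later times or at earlier times that remain far beyond the transient. The strong convergence just proved applies to those times.

On the circle, $\|e^{iDt\partial_\theta^2}u\|_{L^4([0,T])}\lesssim T^{1/8}\|u\|$ for $T\le1$ [10,12]. Combined with the uniform $L^4$ bound on $A$, this controls the local $L^4$ distance between two translates of $A$ by their initial $L^2$ distance. Time translates of $A$ are therefore precompact in $L^4_{\rm loc}$.

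Let $A^a=A(\cdot+a,t)$ and $m_a=\sup_t\|A^a-A\|$. Suppose that $m_a/|a|\to\infty$ along a sequence. Put $u=(A^a-A)/m_a$, and shift time so that $\|u(0)\|\ge1/2$. Then $u$ is bounded in $L^4_{\rm loc}$, the source in its equation is bounded in $L^{4/3}_{\rm loc}$, and each Fourier coefficient $u_k$ tends to zero uniformly.

Approximate $u$ by piecewise free waves as above. For a free wave, the $n$th Fourier coefficient of $u^2$, tested in time, is $O\big(\sum_k|u_ku_{n-k}|/(1+k^2)\big)$, which tends to zero. Hence $u^2\rightharpoonup0$ in $L^2_{\rm loc}$. A subsequence of $A^aA$ converges strongly in that space, so the last term of

$$(\|u\|^2)'=-2\|u\|^2+2\,\mathrm{Re}\,i\int A^aA\,\bar u^2$$

vanishes in the limit after integration over any bounded time interval. Since $\|u\|\le1$, this contradicts $\|u(0)\|\ge1/2$.

Thus $m_a\lesssim|a|$, and $A$ is bounded in $H^1$. Theorem 1 follows. ∎

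## Appendix E: Global stability

### 1. An auxiliary Lyapunov function

Let $D<0$ and $F^2<8/(3\sqrt3)$, and let $A_*\ne0$ be a constant solution of Eq. (6). Put $I=|A_*|^2$ and $\beta=\alpha-I$, so that $F^2=I(1+\beta^2)$. Then $I^2+4\beta I<4$. Otherwise, since $I<2$, we would have

$$F^2\ge\frac{(4+I^2)^2}{16I}\ge\frac8{3\sqrt3}.$$

Rotate the phase so that $A_*=\sqrt I$. Put $B=A-A_*$, $\sigma=|A|^2-I$, $\nu=2/I$ and $\lambda=\nu-\beta$. The equation becomes $B_t=-(1+i\beta)B+iDB_{\theta\theta}+i\sigma A$. For $\mathcal L=\int\big(|D||B_\theta|^2+\frac12\sigma^2+\lambda|B|^2\big)$ it gives

$$-\tfrac12\mathcal L'=\int\Big(|D||B_\theta|^2+\sigma^2-\sqrt I\,\sigma(\mathrm{Re}B+\nu\,\mathrm{Im}B)+\lambda|B|^2\Big).$$

The quadratic form in $(\sigma,B)$ is positive definite when $4\lambda>I(1+\nu^2)$. This is exactly the inequality $I^2+4\beta I<4$, so $\mathcal L'\le-c\mathcal L$.

Every solution bounded in $H^1$ for all $t\in\mathbb R$ therefore equals $A_*$. The quadratic part of the same identity applies to each pair of modes $\pm k$ of the linearized equation. That equation thus has no nonzero solution bounded in $L^2$ for all $t\in\mathbb R$.

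### 2. Interaction with distant modes

Fix a small $\kappa'>0$. For $|\tau|\le\kappa'N^2$, let $E_{k(\tau)}$ be the eigenvalue nearest to $\tau$, and let $\pi_\tau$ project on $e_{k(\tau)}$. For other $\tau$ put $\pi_\tau=0$. With $h=(H-\tau)v$, we claim that

$$\|e_0(v-\pi_\tau v)\|\lesssim\|v\|+\varepsilon^{-1/2}N^{-1}\|h\|.\tag{E1}$$

First let $|\tau|\le\kappa'N^2$. For modes in the window, use $\|e_0e_l\|\lesssim\varepsilon^{-1/2}$, the gap $|E_l-\tau|\gtrsim N|l-k(\tau)|$, and Cauchy–Schwarz. By (A1), the modes outside the window contribute $O(N^{-3/2}\|h\|)$.

Now let $|\tau|>\kappa'N^2$, and put $n=\|v\|+\|h\|/N$. Since $e_0$ is bounded away from the turning points, it suffices to prove $|v|\lesssim n$ on fixed small neighborhoods of them. There $q=\tau-U$ satisfies $|q|\asymp|\tau|$ and $|q'|\lesssim|q|$. For a cutoff $\vartheta$ supported in such a neighborhood,

$$\int|(\vartheta v)'|^2-q|\vartheta v|^2=\int\vartheta'^2|v|^2+\mathrm{Re}\int\vartheta^2\bar vh.$$

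If $q<0$, this gives $\|\vartheta v\|_{H^1}\lesssim n$. If $q>0$, it gives $\|(\vartheta v)'\|^2\lesssim\tau n^2$. In the latter case $Y=|v|^2+|v'|^2/q$ has derivative $-2\,\mathrm{Re}(\bar v'h)/q-q'|v'|^2/q^2$. Thus $\int(Y+|Y'|)\lesssim n^2$ where $\vartheta=1$, which bounds $Y$ and proves (E1).

We also need to control accidental parametric resonances:

$$|\Gamma_{00kl}|\lesssim\varepsilon^{1/2}\quad\text{if }k=k(\tau),\ l=k(-\tau),\ \max(|k|,|l|)>K_*.\tag{E2}$$

Put $\Delta_k=E_k-E_0$, $\tilde U=U-E_0$, $p_k=e_0e_k$ and $q_k=e_0e_k'-e_0'e_k$. The eigenvalue equations imply

$$q_k'=-\Delta_kp_k,\qquad p_k'''=(4\tilde U-2\Delta_k)p_k'+2U'p_k+\Delta_kq_k.$$

Multiply the second relation by $q_l$, integrate, and add the same identity with $k$ and $l$ exchanged:

$$4\Delta_k\Delta_l\int p_kp_l=(\Delta_k+\Delta_l)\int\big(p_k'p_l'+4\tilde Up_kp_l+q_kq_l\big)-2\int U'(p_kq_l+p_lq_k).$$

By (A3), $\|p_k'\|+\|q_k\|\lesssim N$, $\|p_k\|\lesssim\varepsilon^{-1/2}$ and $|\tilde U|e_0^2\lesssim N^2$. In the situation of (E2), $|\Delta_k+\Delta_l|\lesssim N$ and $|\Delta_k\Delta_l|\gtrsim N^3$. Therefore $|\int p_kp_l|\lesssim\varepsilon^{-1/2}$, and division by $g$ proves (E2).

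### 3. Proof of stability in Theorem 2

It suffices to find $T$, independent of $J\ge J_0$, such that for all large $t$

$$\|w(t)\|\le\tfrac12\sup_{|s-t|\le T}\|w(s)\|.\tag{E3}$$

Indeed, $\sup_{s\ge t}\|w(s)\|$ is finite, and it then halves whenever $t$ increases by $T$.

Suppose that (E3) fails. Then there are $N\to\infty$, $T_N\to\infty$, and arbitrarily late times, shifted to zero, for which

$$m=\sup_{|t|\le T_N}\|w\|,\qquad W=w/m,\qquad\|W(0)\|>\tfrac12.$$

In cases (b) and (c) we may also take $P\to0$ and $|\alpha|\to\infty$, respectively. Then $A_*\to0$ by (7). In all cases, pass to a subsequence on which $z$, $F$ and $A_*$ converge.

The equation for the difference gives

$$(\|W\|^2)'=-2\|W\|^2+2\,\mathrm{Re}\,i\int\Psi_*(\Psi_*+w)\bar W^2.\tag{E4}$$

Let $\chi(t)$ be a real test function. Let $\hat W(\tau)$ be the unitary Fourier transform of $\chi W$, with kernel $e^{i\tau t}$. By (C1), $\|(\partial_t+iH)W\|\lesssim N\varepsilon$. Plancherel's theorem and (E1) give

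$$g^{-1/2}e_0\hat W=g^{-1/2}e_0\pi_\tau\hat W+o(1)\quad\text{in }L^2(d\tau\,dx).\tag{E5}$$

The same holds for $\Pi^\flat W$. In particular, $\|\chi\Psi_*W\|_{L^2}\le C|A_*|\,\|\chi\|_{L^2}+o(1)$. By (C4), $\|wW\|_{L^2(S)}\lesssim1$.

The integral of the last term of (E4) over an interval of length $a\le1$ is thus at most $C|A_*|\sqrt a+o(1)$. Along a subsequence, $\|W\|^2$ converges to a continuous function $M$ on $\mathbb R$, with $0\le M\le1$ and $M(0)\ge1/4$.

We show that the last term of (E4) tends to zero as a distribution. This gives $M'=-2M$, which is incompatible with those bounds. If $A_*\to0$, the claim is already proved. Otherwise we are in case (a), and by (7) we may assume that $\alpha$ converges. By (5), Sec. E.1 applies to the limiting parameters.

*The nonlinear terms vanish.* Apply Theorem 1 at the times where the supremum $m$ is attained. By Sec. E.1 the limit is $A_*$, so $m=o(\sqrt\varepsilon)$. Now (C4) gives $\|wW\|_{L^2(S)}\to0$. With (B1), we obtain

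$$W_t+(1+iH)W=ig^{-1}e_0^2\big(2|A_*|^2W+A_*^2\bar W\big)+R,\qquad\|R\|_{L^{4/3}(S)}=o(\varepsilon^{1/4}).$$

By (E5) and Hölder's inequality, the first term on the right is $O(\varepsilon^{1/4})$ in $L^{4/3}(S)$. Thus $\Pi^\flat W$ is tame. Denote its limit by $B$.

*The limit $B$ is zero.* Test the equation against $\chi^2e^{ik\omega t}e_k$ and use (E5). The term containing $W$ localizes near $\tau=k\omega$, where $k(\tau)=k$. The term containing $\bar W$ localizes near $\tau=-k\omega$, where $k(\tau)=-k$. Squares of test functions span all test functions, so (A5) yields

$$B_k'=-(1+i\alpha+iDk^2)B_k+2i|A_*|^2B_k+iA_*^2\bar B_{-k}.$$

This is the linearization of Eq. (6). Since $\|B\|\le1$ on $\mathbb R$, Sec. E.1 gives $B=0$.

*Distant modes supply no gain.* By (E5),

$$g^{-1}\iint\chi^2e_0^2W^2=\int_{|\tau|\le\kappa'N^2}\Gamma_{0,0,k(\tau),k(-\tau)}\,\langle e_{k(\tau)},\hat W(\tau)\rangle\,\langle e_{k(-\tau)},\hat W(-\tau)\rangle\,d\tau+o(1).$$

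By (E2), replacing $W$ by $\Pi^\flat W$ changes this expression by $o(1)$. Apply Lemma 2 to $(\Pi^\flat W,e_0,\Pi^\flat W)$ with $k=0$. The only diagonal triple is $(0,0,0)$, and $B=0$, so the expression tends to zero.

Together with $\|r\|_\infty\to0$ and $\|wW\|_{L^2(S)}\to0$, this shows that the last term of (E4) vanishes in the limit. The contradiction proves (E3) and completes the proof of Theorem 2. ∎
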